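# Finite reservoirs and the range of validity of the Jarzynski equality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which protocols preserve the Jarzynski equality when the heat bath is large but finite. For any Hamiltonian system prepared by a reservoir of heat capacity $C$, the ratio of the two sides of the equality is the average of $\exp(-\beta^2\widetilde W^2/2C)$, where $\widetilde W$ is the work in the reverse process. The error vanishes uniformly in the protocol. We prove the same law for a particle that remains strongly coupled to an isolated anharmonic chain of $N$ particles, including the Fermi–Pasta–Ulam–Tsingou chain. If the particle is dragged at constant speed, the equality breaks down at times of order $\sqrt N$, before the far end of the chain affects the particle. For periodic protocols we evaluate the long time limit followed by the infinite reservoir limit, and characterize when the two commute.

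## 1. Introduction

The canonical ensemble describes a system whose heat bath is infinite. For ordinary observables this idealization is harmless, because a large finite bath alters mainly the tails of the energy distribution. Exponential averages may be dominated by those tails. The best known example is the Jarzynski equality (JE), $\langle e^{-\beta W}\rangle=e^{-\beta\Delta F}$ [1]. With an infinite bath it holds for every protocol, however fast or long. With a finite bath, one would like to know which protocols remain admissible.

Colangeli, Di Francesco and Rondoni [2] studied this question by truncating the canonical distribution. For a driven harmonic oscillator they showed in closed form that the average depends on the protocol, and that a resonance can make it vanish however large the cutoff is. They treated two coupled oscillators numerically. Their analysis does not cover the distribution produced by an actual reservoir, or anharmonic forces.

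Exact fluctuation relations for microcanonical and finite bath ensembles are known [3–5], as are finite bath corrections to the second law [6]. These results replace the canonical relations by new ones, and do not give the range of validity of the ordinary JE. Subaşı and Jarzynski [7] solved a linear model with a microcanonical bath of $N$ oscillators and recovered the JE as $N\to\infty$. Iyoda, Kaneko and Sagawa [8] used Lieb–Robinson bounds to recover a short time fluctuation theorem for quantum lattices. The order of limits has also been discussed for a moving piston [9]. To our knowledge, no necessary and sufficient condition is available for general systems, nor a sharp breakdown time for an anharmonic bath.

In this paper we obtain both. Sec. 2 gives the correction to the JE for arbitrary systems and protocols. In Sec. 3 we apply it to oscillator networks, and then extend it to an anharmonic reservoir that takes part in the dynamics. Sec. 4 treats arbitrarily long periodic protocols, and Sec. 5 summarizes. The longer proofs are in the Appendices.

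## 2. The Jarzynski average with a finite reservoir

Let $\Gamma$ be the phase of the system, including any environment that stays coupled to it. A protocol takes the Hamiltonian from $H_A$ to $H_B$ and generates an invertible, volume preserving map $\phi$. Let $P_A,P_B$ be the canonical densities at inverse temperature $\beta$, with averages $\langle\cdot\rangle_A,\langle\cdot\rangle_B$. We set $k_B=1$. The forward and reverse works are

$$W(\Gamma)=H_B(\phi\Gamma)-H_A(\Gamma),\qquad \widetilde W(\Gamma)=H_A(\phi^{-1}\Gamma)-H_B(\Gamma).$$

We always sample $\widetilde W$ from $P_B$. If the Hamiltonian is even in the momenta, $\widetilde W$ is distributed as the work of the time reversed protocol.

Suppose the initial density is $P_Ag/\langle g\rangle_A$, with a weight $g\ge0$. Changing variables to $\phi\Gamma$ gives

$$J:=\big\langle e^{-\beta(W-\Delta F)}\big\rangle=\frac{\langle g\circ\phi^{-1}\rangle_B}{\langle g\rangle_A}.\tag{1}$$

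The JE states that $J=1$. Identities of this kind, and the role of the reverse process, are known [10–12]. In Ref. [2], $g$ is the indicator function of a box.

Consider instead a reservoir with density of states $\Omega$. It is weakly coupled to the system at total energy $E_{\rm tot}$, and is removed at $t=0$, as in the usual derivation of the JE. The initial density is then proportional to $\Omega(E_{\rm tot}-H_A)$ [13]. Put

$$\bar E=\langle H_A\rangle_A,\qquad E_R=E_{\rm tot}-\bar E,\qquad y=\beta(H_A-\bar E).$$

Then $g(y)\propto e^y\,\Omega(E_R-y/\beta)$. We say that the reservoir has heat capacity $C$ and accuracy $\eta$ if $g$ can be normalized so that

$$\sup_y\big|g(y)-e^{-y^2/2C}\big|\le\eta .\tag{2}$$

Appendix A shows that $\eta=O(C^{-1/2})$ for reservoirs with a regular concave entropy, and for reservoirs made of independent units. Define

$$G=\Big\langle \exp\big(-\beta^2\widetilde W^2/2C\big)\Big\rangle_B .\tag{3}$$

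**Theorem 1.** *Let $C_S=\langle y^2\rangle_A$ and $b=\beta\langle|H_B-\bar E|\rangle_B$, and assume $\eta+C_S/2C\le1/2$. Then, for every protocol from $H_A$ to $H_B$,*

$$|J-G|\le4\eta+\frac{2b}{\sqrt{eC}}+\frac{C_S}{C}.\tag{4}$$

*Proof.* From (2), $|\langle g\rangle_A-1|\le\eta+C_S/2C$. Next,

$$y\circ\phi^{-1}=\beta\widetilde W+\beta(H_B-\bar E),$$

and $e^{-y^2/2C}$ has Lipschitz constant $(eC)^{-1/2}$. Hence the numerator of (1) differs from $G$ by at most $\eta+b/\sqrt{eC}$. Since $G\le1$ and $\langle g\rangle_A\ge1/2$, (4) follows. ∎

The right side of (4) does not involve the protocol, which may therefore depend on $C$ in any way. For fixed $H_A,H_B$, with $C\to\infty$ and $\eta\to0$, we obtain:

- $J\to1$ if and only if $\widetilde W/\sqrt C\to0$ in probability;
- $J\to0$ if and only if $|\widetilde W|/\sqrt C\to\infty$ in probability;
- if $\beta\widetilde W/\sqrt C\to s$ in probability, the JE overestimates $\beta\Delta F$ by $s^2/2$.

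Thus the relevant scale is the energy *fluctuation* of the reservoir, $\sqrt C/\beta$. A canonical distribution truncated at the energy *content* $C/\beta$ would give $J\to1$ whenever $\beta\widetilde W=o(C)$, by (1). Truncation therefore greatly underestimates the effect of an actual reservoir.

## 3. Models and methods

### 3.1 Oscillator networks under periodic forcing

We begin with a linear case, close to that of Ref. [7], which includes the periodically forced models of Ref. [2]. Let

$$H=H_A-k_D\lambda(t)q_S+k_D\lambda(t)^2/2,\qquad\lambda(0)=\lambda(\tau)=0,$$

with $H_A$ the positive definite quadratic Hamiltonian of a network. Denote the normal frequencies by $\omega_j$, and the $S$ components of the mass normalized modes by $e_j$. Then $\phi\Gamma=R\Gamma+\zeta$, where $R$ is the free flow, and

$$\mu:=\beta H_A(\zeta)=\frac{\beta k_D^2}{2}\sum_je_j^2\Big|\int_0^\tau\lambda(t)e^{i\omega_jt}dt\Big|^2 .$$

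The variable $\beta\widetilde W$ is Gaussian, with mean $\mu$ and variance $2\mu$. For $\eta=O(C^{-1/2})$, Theorem 1 gives, uniformly in the protocol,

$$J=\Big(1+\frac{2\mu}{C}\Big)^{-1/2}\exp\Big(-\frac{\mu^2}{2C+4\mu}\Big)+O(C^{-1/2}).\tag{5}$$

Take $\lambda=\sin\gamma t$ over a whole number of periods. Off resonance, $\mu$ is bounded and the JE holds uniformly in time. If $\gamma$ equals a simple frequency $\omega_j$ with $e_j\ne0$, then $\mu=\beta k_D^2e_j^2\tau^2/8+O(1)$. The JE then fails at $\tau\sim C^{1/4}$.

No fixed system fails sooner under bounded forces. Let $H_A$ be a kinetic energy plus a nonnegative potential. Suppose the driving potential vanishes at both ends of the protocol, and its forces satisfy $\sum_i|f_i|^2/m_i\le f^2$. Then $|dH_A/dt|\le f\sqrt{2H_A}$, so $|\widetilde W|\le f^2\tau^2/2+f\tau\sqrt{2H_A}$. Hence $J\to1$ for $\tau=o(C^{1/4})$.

For a network truncated to a centred box $\mathcal K$, Eq. (1) gives $J=P_A(\mathcal K+R^{-1}\zeta)/P_A(\mathcal K)$. Translating a symmetric convex set cannot increase its centred Gaussian measure [14], so $J\le1$. The values above 1 reported in Ref. [2] for coupled oscillators must therefore be numerical in origin.

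### 3.2 Anharmonic chain under general protocols

We now drop both the weak coupling and the removal of the reservoir. A driven particle $q_0$ is attached to a chain of $N\ge2$ particles with a free end:

$$H_N=\frac{p_0^2}{2}+U(q_0,t)+\sum_{j=1}^N\Big[\frac{p_j^2}{2}+V(r_j)\Big],\qquad r_j=q_j-q_{j-1}.\tag{6}$$

The functions $U,V$ are nonnegative and twice continuously differentiable. For some $a>0$ and $m\ge2$ we require

$$V(r)\ge|r|^m/a-a,\qquad|V''(r)|\le a(1+|r|)^{m-2},\tag{7}$$

$$|\partial_q^2U|\le a,\qquad|\partial_t\partial_qU|\le a,\qquad|\partial_tU|\le a\sqrt{1+U}.\tag{8}$$

The potentials $U(\cdot,0)$ and $U(\cdot,\tau)$ are translates of two fixed functions $U_A,U_B$ that grow at least linearly at infinity. These conditions allow the harmonic chain ($m=2$), the quartic Fermi–Pasta–Ulam–Tsingou chain ($m=4$), and harmonic traps moving at bounded speed.

The whole system is isolated. Its initial distribution is microcanonical, $\propto\delta(H_N-E_N)$, at the energy $E_N=\langle H_N\rangle_A$. Let $J$ be the microcanonical average of $e^{-\beta(W-\Delta F)}$. Let $G$ be given by (3) for the whole system, with

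$$C=N\beta^2\sigma^2,$$

where $\sigma^2$ is the canonical variance of $p_j^2/2+V(r_j)$.

**Theorem 2.** *Put $k=\tau(N+\tau^2)^{1/2-1/m}+\ln N$. There is a constant $c$, depending only on $\beta,V,a,m,U_A,U_B$, such that every protocol with $k\le N/c$ satisfies*

$$|J-G|\le c\sqrt{k/N}.\tag{9}$$

*In particular, $J-G\to0$ whenever $\tau=o(N^{m/(2m-2)})$.*

This window is $\tau=o(N)$ for $m=2$ and $\tau=o(N^{2/3})$ for $m=4$. For every $m$ it extends beyond $\sqrt N$. No ergodic or mixing property is assumed.

The proof is in Appendix B. It shows that the work is essentially determined by the first $O(k)$ sites, while the other sites act as the reservoir of Sec. 2. Cutting the bath by a propagation bound is an idea of Ref. [8], and classical bounds of this type go back to Ref. [15]. The new point is that (9) describes the violation of the JE as well as its validity.

### 3.3 Anharmonic chain under a linear protocol

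Let the particle be dragged at constant speed:

$$U(q,t)=k_D(q-\ell t)^2/2,\qquad k_D>0,\quad\ell\ne0 .$$

Here $\Delta F=0$. Although the dynamics cannot be solved, the breakdown time can be found.

**Theorem 3.** *Let $V$ satisfy (7), and let $N\to\infty$ with $\tau=o(N^{m/(2m-2)})$. Then the microcanonical average satisfies*

$$\langle e^{-\beta W}\rangle\to1\iff\tau/\sqrt N\to0,\qquad\langle e^{-\beta W}\rangle\to0\iff\tau/\sqrt N\to\infty .$$

Appendix C proves this by showing that the reverse work is of order $\tau$, with probability arbitrarily close to one.

At $\tau\sim\sqrt N$, the usual criteria would declare this reservoir infinite. The motion of the particle is insensitive to the far end of the chain. The sites that determine the work have an initial distribution whose total variation distance from the canonical one tends to zero. Nevertheless, the exact exponential average differs from the JE prediction by an amount of order one.

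## 4. Irreversibility under prolonged periodic driving

Return to the setting of Sec. 2, with $H_A=H_B$ bounded below. Let $\phi$ be the map of one period of the driving, and $J_n$ the ratio (1) after $n$ periods.

Consider weights $0\le g_i\le2$ that tend pointwise to 1 as $i\to\infty$, each vanishing outside a set of finite volume. This covers both growing boxes and growing reservoirs with energy bounded below. For fixed $n$, dominated convergence gives $J_{n,i}\to1$. The opposite order of limits is governed by

$$\Lambda=\sup\{P_A(\mathcal A):\ \phi\mathcal A=\mathcal A,\ \operatorname{vol}\mathcal A<\infty\}.$$

**Theorem 4.** *For every such system and sequence of weights,*

$$\lim_{i\to\infty}\inf_nJ_{n,i}=\Lambda,\qquad\lim_{i\to\infty}\limsup_{T\to\infty}\frac1T\sum_{n=1}^T|J_{n,i}-\Lambda|=0 .\tag{10}$$

*The JE is recovered uniformly in $n$ if and only if $\Lambda=1$.*

*Proof.* Choose increasing invariant sets $\mathcal A_l$ of finite volume with $P_A(\mathcal A_l)\to\Lambda$, and let $\mathcal G$ be their union. By maximality, $\mathcal G$ contains every invariant set of finite volume, up to a null set.

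The numerator of (1) is $\int P_A(\phi^n\Gamma)g_i(\Gamma)\,d\Gamma$. Write it as $a_{n,i}+b_{n,i}$, the contributions of $\mathcal G$ and of its complement. By invariance,

$$|a_{n,i}-\Lambda|\le\|P_A\|_\infty\int_{\mathcal A_l}|g_i-1|\,d\Gamma+P_A(\mathcal G\setminus\mathcal A_l).$$

Letting $i\to\infty$ and then $l\to\infty$ shows that $a_{n,i}\to\Lambda$ uniformly in $n$.

Both $P_A$ and $g_i$ are square integrable for the Liouville measure. By von Neumann's ergodic theorem [16], the time averages of $P_A\circ\phi^n$ converge in $L^2$ to an invariant function $\bar P$. Each set $\{|\bar P|>\nu\}$, $\nu>0$, is invariant and has finite volume. Hence $\bar P=0$ almost everywhere outside $\mathcal G$. The time average of $b_{n,i}\ge0$ therefore tends to zero for each $i$.

Since $\langle g_i\rangle_A\to1$, both limits in (10) follow. If $\Lambda=1$, then $b_{n,i}=0$ and the convergence is uniform. The converse follows from the first limit. ∎

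A deficit of this kind is called absolute irreversibility in Ref. [11], where it comes from regions of zero initial probability. Here those regions disappear as the reservoir grows. The deficit $1-\Lambda$ survives nonetheless, and depends only on the dynamics and the temperature.

All values of $\Lambda$ occur. For a resonant network every orbit escapes to infinity, so $\Lambda=0$ by Poincaré recurrence. Appendix D gives a smooth driven oscillator for which $\Lambda$ takes every value in $(0,1)$ as $\beta$ varies. Finally, consider

$$H=\frac{p^2+x^2}{2}+\frac{\varepsilon x^4}{4}-fx\sin t,\qquad\varepsilon,f>0.\tag{11}$$

Every solution of a Duffing equation with smooth periodic coefficients and a fixed positive cubic coefficient is bounded for all times [17]. Thus the bounded invariant sets $\{\sup_{n\in\mathbb Z}|\phi^n\Gamma|\le R\}$ exhaust the plane, and $\Lambda=1$. Any quartic term therefore removes the resonant anomaly of Ref. [2] in the infinite reservoir limit. The amount needed for a given reservoir is as follows.

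**Theorem 5.** *In (11), fix $f$ and $\beta$, and let $\varepsilon\to0$, $C\to\infty$, $\eta\to0$ at any relative rates. Then*

$$\inf_nJ_n-\exp\Big[-\frac{\beta^2}{8C}\Big(\frac{16f}{3\varepsilon}\Big)^{4/3}\Big]\longrightarrow0 .\tag{12}$$

*The JE holds uniformly in $n$ if and only if $\varepsilon\,C^{3/4}\to\infty$.*

The proof is in Appendix D. The amplitude $(16f/3\varepsilon)^{1/3}$ behind (12) is that of the known limiting phase trajectory of the averaged equations [18].

## 5. Concluding remarks

We have replaced the truncated oscillator calculations of Ref. [2] by results for actual reservoirs and nonlinear dynamics:

- The JE holds precisely when the reverse work is small compared with the energy fluctuations of the reservoir, with a universal Gaussian crossover.
- The same law governs an isolated, strongly coupled anharmonic chain. Under steady dragging, the breakdown time is of order $\sqrt N$.
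- Under periodic driving, the long time and infinite reservoir limits commute exactly when invariant sets of finite volume fill the phase space.

The strong coupling results concern the one-dimensional chain (6), within the stated time window. Longer times, and strongly coupled reservoirs in higher dimensions, remain open.

## Appendix A. Calculations for Sec. 2

**Concave entropy.** Let $S=\ln\Omega$ be concave, with $\beta=S'(E_R)$ and $C=-\beta^2/S''(E_R)>0$. Normalize $g=e^{s}$, where

$$s(y)=S(E_R-y/\beta)-S(E_R)+y .$$

Assume $|s'''|\le\kappa/C^2$ for $|y|\le C/\kappa$. For an ideal reservoir, $\Omega\propto E^C$, this holds with $\kappa=5$.

On that interval,

$$|s+y^2/2C|\le\kappa|y|^3/6C^2\le y^2/6C .$$

The difference in (2) is thus at most $(\kappa|y|^3/6C^2)e^{-y^2/3C}\le\kappa/\sqrt C$. Outside the interval, concavity bounds both terms of (2) by $e^{-C/3\kappa^2}\le\kappa/\sqrt C$. Hence $\eta\le\kappa/\sqrt C$.

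**Independent units.** Let the reservoir energy be a sum of $M$ identical terms, with canonical mean $\bar e$ and variance $\sigma^2$, and let $E_R=M\bar e$. The canonical density of this sum is $u_M(E)\propto\Omega(E)e^{-\beta E}$. We may therefore take

$$g(y)=\sqrt{2\pi M}\,\sigma\,u_M(E_R-y/\beta).$$

Suppose each term has a finite third moment, and some power of its characteristic function is absolutely integrable. The local limit theorem [19, Sec. XVI.2] states that the density of the standardized sum is then within $O(M^{-1/2})$ of the normal density, uniformly. This is (2), with $C=M\beta^2\sigma^2$ and $\eta=O(M^{-1/2})$.

The theorem applies to the site energies of (6). All their moments are finite, and the kinetic term bounds the modulus of the characteristic function by $(1+t^2/\beta^2)^{-1/4}$.

Below we also use the elementary inequality

$$|e^{-sx}-e^{-s}|\le|\ln x|\qquad(s,x>0).\tag{A1}$$

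## Appendix B. Calculations for Sec. 3.2

The letter $c$ denotes constants independent of $N$ and of the protocol. Let $K=\lceil c_1k\rceil$, with $c_1\ge2$ fixed below. By hypothesis we may assume $K\le N/2$, and hence $\tau\le N$.

Let $H_K$ be (6) with $K$ in place of $N$. We compare the full chain with this short chain, starting the common particles from the same data. Call the two works $W_N$ and $W_K$.

**Step 1: the works agree.** Suppose $H_N\le c_0N$ initially, with $c_0$ fixed. Since $V\ge0$, the same bound holds for $H_K$. By (8), $|d\sqrt{1+H}/dt|\le a/2$ for both chains. Both energies thus stay below $H_*=c(N+\tau^2)$.

By (7), all $|r_j|\le cH_*^{1/m}$. On this range $|V''|\le cH_*^{1-2/m}$.

Let $d_j(t)$ be the largest difference between the positions in the two chains, over the sites $0,\dots,j$. The equations of motion coincide at all sites $j<K$. Therefore

$$d_j(t)\le L^2\int_0^t(t-s)\,d_{j+1}(s)\,ds\quad(j<K),\qquad L=cH_*^{1/2-1/m}.$$

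All speeds are at most $\sqrt{2H_*}$, so $d_K\le2\tau\sqrt{2H_*}\le cN^2$. Iterating $K$ times gives

$$d_0(t)\le cN^2\frac{(L\tau)^{2K}}{(2K)!}\le cN^2\Big(\frac{eL\tau}{2K}\Big)^{2K}.$$

Choose $c_1$ so that $2K\ge e^2L\tau$. Then $d_0\le cN^2e^{-2K}\le cN^{-2}$. Each work equals $\int_0^\tau\partial_tU(q_0,t)\,dt$, so (8) gives

$$|W_N-W_K|\le a\tau\sup_td_0(t)\le c/N.\tag{B1}$$

The same estimate holds for the reverse protocol.

**Step 2: the remaining sites form a reservoir.** The change to the variables $(q_0,p_0,r_j,p_j)$ has unit Jacobian. In these variables, $H_N$ is exactly $H_K$ plus $M=N-K$ terms that depend on separate variables.

The microcanonical marginal of the short chain is therefore proportional to $\Omega_M(E_N-H_K)$, where $\Omega_M$ is the density of states of those $M$ terms. Moreover, $E_N-\langle H_K\rangle_A=M\bar e$. By Appendix A, this is the preparation of Sec. 2, with $C'=M\beta^2\sigma^2$ and $\eta\le c/\sqrt N$.

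The canonical measures are products. Hence $\Delta F$ is the same for both chains, $C_S\le cK$, and $b\le c\sqrt K$. For $K/N$ small enough, Theorem 1 applies to the short chain and gives

$$\Big|J_K-\big\langle e^{-\beta^2\widetilde W_K^2/2C'}\big\rangle_B\Big|\le c\sqrt{K/N}.\tag{B2}$$

Here $J_K$ is the microcanonical average of $e^{-\beta(W_K-\Delta F)}$. In particular, $J_K\le c$.

**Step 3: conclusion.** For $c_0$ large, (B1) holds on the entire initial energy shell. Thus $J=e^{O(1/N)}J_K$, and $|J-J_K|\le c/N$.

For the reverse process, Chebyshev's inequality gives $P_B(H_N>c_0N)\le c/N$. By (B1), replacing $\widetilde W_K$ by $\widetilde W_N$ in (B2) costs at most $c/N$. By (A1), replacing $C'$ by $C$ costs at most $cK/N$. This proves (9). ∎

The bound $\langle|g-1|\rangle_A\le\eta+C_S/2C'$ also gives the total variation statement of Sec. 3.3.

## Appendix C. Calculations for Sec. 3.3

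Throughout, we consider the reverse process of the full chain, with canonical initial data and $0<\tau\le N$. After a translation, the trap is at $\lambda(t)=-\ell t$. Let $P_t$ be the canonical density with the trap at $\lambda(t)$, and $W_t$ the work up to time $t$. Thus $W_\tau$ has the law of $\widetilde W$. Write $\mathbb E$ and $\mathbb P$ for expectation and probability in this process.

By Liouville's theorem, the actual density at time $t$ is $P_te^{\beta W_t}$. Its relative entropy with respect to $P_t$ is therefore $\beta\mathbb EW_t$, as in Ref. [20]. Put

$$D=1+\sup_{t\le\tau}\beta\,\mathbb EW_t ,$$

which is finite by the energy estimate in Appendix B. The entropy inequality [21, Appendix 1] gives, for any observable $X$ and $s>0$,

$$s\,\mathbb E X(t)\le D-1+\ln\int e^{sX}P_t\,d\Gamma .\tag{C1}$$

The momenta are independent Gaussians under $P_t$. Using $e^{|x|}\le e^x+e^{-x}$ and optimizing over $s$, we get

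$$\mathbb E\Big|\sum_{j<n}\chi_jp_j(t)\Big|\le\sqrt{2nD/\beta}\qquad(|\chi_j|\le1).\tag{C2}$$

**Upper bound on the work.** Let $n=\lceil\tau\rceil$ and $Y=\sum_{j<n}(1-j/n)p_j$. Let $F=-k_D(q_0-\lambda)$ be the force of the trap. The equations of motion give

$$\dot Y=F+\frac1n\sum_{j=1}^nV'(r_j).$$

Since $\dot W_t=-\ell F$,

$$W_t=-\ell\Big[Y(t)-Y(0)-\int_0^t\frac1n\sum_{j=1}^nV'(r_j)\,dt'\Big].$$

By (7), $\psi(s)=\ln\langle e^{s|V'(r)|}\rangle_B$ is finite for every $s$. So (C1) gives

$$\mathbb E\,\frac1n\sum_{j=1}^n|V'(r_j)|\le\frac{D}{sn}+\frac{\psi(s)}{s}.$$

Taking $s=2\beta|\ell|$ and using (C2), we find

$$D-1\le c\sqrt{nD}+D/2+c\tau .$$

Hence $D\le c(1+\tau)$. Since $\mathbb Ee^{-\beta W_\tau}=1$, the negative part of $\beta W_\tau$ has mean at most 1. Therefore

$$\beta\,\mathbb E|W_\tau|\le c(1+\tau).\tag{C3}$$

**Lower bound on the work.** Let $\tau\ge1$, $M\ge1$, and now $n=\lceil M\tau\rceil\le N$. The constants below do not depend on $M$. Define $Q=n^{-1}\sum_{j<n}q_j$, so that

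$$Q-\lambda=(q_0-\lambda)+\sum_{j=1}^{n-1}(1-j/n)r_j .$$

Let $X_t$ be this quantity minus its mean under $P_t$. That mean does not depend on $t$.

Under $P_t$, $X_t$ is a sum of $n$ independent centred variables with uniformly bounded exponential moments. Thus $\ln\int e^{sX_t}P_t\,d\Gamma\le cns^2$ for $|s|\le1$. It follows that $\mathbb E|X_0|\le c\sqrt n$ and, by Chernoff's bound,

$$P_\tau\big(|X_\tau|\ge|\ell|\tau/2\big)\le2e^{-2\tau/(c_2M)}\tag{C4}$$

for a constant $c_2$.

In the actual process, $Q$ hardly moves. Indeed, (C2) and $D\le c\tau$ give

$$\mathbb E|Q(\tau)-Q(0)|\le\tau\sqrt{2D/\beta n}\le c\tau/\sqrt M .$$

Since $X_\tau=X_0+Q(\tau)-Q(0)+\ell\tau$, Markov's inequality yields

$$\mathbb P\big(|X_\tau|<|\ell|\tau/2\big)\le c\big(M^{-1/2}+\sqrt{M/\tau}\big).$$

The actual final density is $P_\tau e^{\beta W_\tau}$. So (C4) implies

$$\mathbb P\Big(|X_\tau|\ge\frac{|\ell|\tau}{2},\ \beta W_\tau\le\frac{\tau}{c_2M}\Big)\le2e^{-\tau/(c_2M)}\le c\sqrt{M/\tau}.$$

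Adding the last two bounds,

$$\mathbb P\Big(\beta W_\tau\le\frac{\tau}{c_2M}\Big)\le c\big(M^{-1/2}+\sqrt{M/\tau}\big).\tag{C5}$$

**Conclusion.** By Theorem 2 we may replace $J$ by $G$, with $C$ proportional to $N$. Since $\tau=o(N)$, (C5) applies for each fixed $M$ once $N$ is large.

If $\tau/\sqrt N\to0$, then (C3) gives $G\to1$. If $\tau/\sqrt N$ is bounded along a subsequence, (C3) keeps $G$ away from 0 there.

If $\tau/\sqrt N$ is bounded away from zero along a subsequence, (C5) with a large fixed $M$ keeps $G$ away from 1 there. If $\tau/\sqrt N\to\infty$, (C5) gives $\limsup G\le cM^{-1/2}$ for every $M$, so $G\to0$. These four statements prove Theorem 3. ∎

## Appendix D. Calculations for Sec. 4

**Intermediate values of $\Lambda$.** Take

$$H=(p^2+x^2)/2-\Phi(x)\sin t,$$

with $\Phi$ smooth, $\Phi=0$ for $|x|\le1$, and $\Phi(x)=x$ for $|x|\ge2$. The unit disc is invariant.

The driving force is bounded, so over one period a solution stays within a bounded distance of a free oscillation. A solution starting at a distant point $z=(x,p)$ thus spends a time $O(1/|z|)$ in $|x|\le2$. Variation of constants gives

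$$\phi(z)=z-(\pi,0)+O(1/|z|).$$

Outside some disc, $x$ therefore decreases by at least $\pi/2$ per period, and all steps have bounded length. An orbit that is recurrent in both time directions must keep returning to that disc, and its excursions have a uniformly bounded number of steps.

By Poincaré recurrence, the set $\mathcal G$ of Theorem 4 is bounded up to a null set. It contains the unit disc and does not depend on $\beta$. Hence $\Lambda=P_A(\mathcal G)$ is continuous in $\beta$, tends to 0 as $\beta\to0$, and tends to 1 as $\beta\to\infty$.

**Proof of Theorem 5.** Put $\rho=(f/\varepsilon)^{1/3}$ and $\delta=\varepsilon^{1/3}f^{2/3}$, and set

$$x=\rho X,\qquad X=u\cos t+v\sin t,\qquad p=\rho(v\cos t-u\sin t).$$

The variables $(u,v)$ evolve with Hamiltonian $\delta(X^4/4-X\sin t)$. Its time average is $\delta h$, where

$$h=\tfrac3{32}(u^2+v^2)^2-\tfrac12v .$$

On compact sets, $\phi$ equals the flow of $h$ for a time $2\pi\delta$, up to $O(\delta^2)$ in every $C^l$ norm. After whole periods the energy is $\rho^2[(u^2+v^2)/2+\delta u^4/4]$.

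The function $h$ is convex with a single critical point, and its level curves are periodic orbits. The curve $h=0$ passes through the origin. Its farthest point from the origin is $(0,R_*)$, with $R_*^3=16/3$. Put $E_*=\rho^2R_*^2/2$. Under the canonical distribution, $(u,v)\to0$ and $H_A/E_*\to0$ in probability as $\varepsilon\to0$.

First, the backward flow of $h$ takes the origin to $(0,R_*)$ in some time $s_*$. For $n=\lfloor s_*/2\pi\delta\rfloor$, Gronwall's inequality then gives

$$\widetilde W_n/E_*\to1\quad\text{in probability}.\tag{D1}$$

Second, we bound the work for all $n$ with Moser's small twist theorem [22]. It concerns smooth annulus maps

$$(\theta,I)\mapsto\big(\theta+\delta\alpha(I)+\delta F_1,\ I+\delta F_2\big),\qquad\alpha'\ne0,$$

under which every closed curve around the annulus meets its image. Such a map has an invariant curve around the annulus if $F_1,F_2$ are small enough in a fixed $C^l$ norm. The smallness threshold is independent of $\delta\in(0,1]$.

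The period of the orbits of $h$ is an analytic function of the level, and tends to zero at infinity. Its derivative thus has only isolated zeros. For any $\nu>0$ we can therefore choose an annulus $h_1\le h\le h_2$, with $0<h_1<h_2<\nu$, on which that derivative does not vanish.

In action-angle variables on this annulus, $\phi$ has the required form with $F_1,F_2=O(\delta)$. The intersection property holds because $\phi$ preserves area in the plane and is close to the identity there. So an invariant curve exists for small $\delta$. Its interior is invariant, contains $\{h<h_1\}$, and lies in $\{h\le\nu\}$.

Since $\nu$ is arbitrary, for every $\nu'>0$ we obtain

$$P_A\Big(\sup_n|\widetilde W_n|\le(1+\nu')E_*\Big)\to1.\tag{D2}$$

By (D1), (D2) and (A1),

$$\inf_nG_n-e^{-\beta^2E_*^2/2C}\to0 .$$

The quantities $C_S$ and $b$ stay bounded as $\varepsilon\to0$, so Theorem 1 gives (12). It also gives $\sup_nJ_n\le1+o(1)$, which proves the last assertion. ∎
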